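# A short proof of the Lipschitz continuity of the time separation for class A spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suhr proved that the time separation on the Abelian cover of a class A₁ spacetime is Lipschitz on every strict subcone of the stable time cone, outside a ball. We give a short, self-contained proof. It rests on an explicit deformation of a causal geodesic of affine length $T$ into a nearby timelike curve of length at least $a\log(1+T)$. The proof does not use uniform viciousness, so it gives the theorem for all class A spacetimes. It also gives explicit dependence on the subcone.

## 1. Introduction

### Setting

Let $(M,g)$ be a closed, connected, smooth, time-oriented Lorentzian manifold of signature $(-,+,\dots,+)$. It is of **class A** if it is vicious, meaning that every point lies on a timelike loop, and its Abelian cover $\overline M$ is globally hyperbolic. Class A₁ is the subclass of *uniformly* vicious spacetimes, in which the timelike loops can be chosen in a suitable continuous family [S4, §2]. We will not use this extra condition.

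Fix a Riemannian metric on $M$, with norm $|\cdot|$ and distance $\operatorname{dist}$, and lift everything to $\overline M$. Causal and timelike curves are future directed and piecewise smooth. Constant curves count as causal. We write $x\le y$, respectively $x\ll y$, if there is a causal, respectively timelike, curve from $x$ to $y$. The Lorentzian length of a causal curve is
$$L(c)=\int\sqrt{-g(\dot c,\dot c)}\,dt.$$
The **time separation** $d(x,y)$ is the supremum of $L$ over causal curves in $\overline M$ from $x$ to $y$, or $0$ if there are none.

The deck group $\Gamma=H_1(M,\mathbb Z)$ acts by $x\mapsto x+k$. Put $V=H_1(M,\mathbb R)$ and $b=\dim V$. Give $V$ any norm $\|\cdot\|$, with open balls $B(h,r)$. Fix a closed $V$-valued $1$-form $\omega$ on $M$ whose integral over each loop is the homology class of that loop. For a curve $c$ from $x$ to $y$ in $\overline M$, set
$$\Delta c=y-x=\int_c\omega\in V.$$

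The **stable time cone** $\mathfrak T$ consists of the nonnegative multiples of all limits $\lim_j\Delta c_j/\ell_j$, where $c_j$ is causal and has Riemannian length $\ell_j\to\infty$. Define
$$\mathfrak T_\varepsilon=\{h\in\mathfrak T:\operatorname{dist}(h,\partial\mathfrak T)\ge\varepsilon\|h\|\},$$
$$\Omega(\varepsilon,K)=\{(x,y)\in\overline M\times\overline M:\ y-x\in\mathfrak T_\varepsilon,\ \|y-x\|\ge K\}.$$
A nonzero $h$ lies in $\mathfrak T_\varepsilon$ exactly when $B(h,\varepsilon\|h\|)\subset\mathfrak T$. The cones $\mathfrak T_\varepsilon$ shrink as $\varepsilon$ grows, so we assume $0<\varepsilon\le1$ throughout.

**Theorem 1.** *Let $(M,g)$ be of class A. There is a constant $C$ such that the following hold for every $\varepsilon\in(0,1]$, with $N=e^{C/\varepsilon}$.*

*(i) If $(x,y)\in\Omega(\varepsilon,N)$, then $x\ll y$, and every maximizing geodesic $\gamma$ from $x$ to $y$ satisfies $|\dot\gamma|\le N\sqrt{-g(\dot\gamma,\dot\gamma)}$ everywhere.*

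*(ii) For all $(x,y),(x',y')\in\Omega(\varepsilon,N)$,*
$$|d(x,y)-d(x',y')|\le N\big(\operatorname{dist}(x,x')+\operatorname{dist}(y,y')\big).$$

### Previous results

Suhr proved Lipschitz continuity for conformally flat tori in [S1]. For general class A spacetimes he proved a *coarse* Lipschitz estimate, that is, one with an additive error [S2].

The best previous result is his Theorem 4.3 in [S4]. It is (ii) for class A₁, with unspecified constants. Proposition 4.1 there is the corresponding form of (i). That proof first smooths the family of timelike loops. It then winds curves around the family to exclude certain support functions of the stable time separation, and applies a Hahn–Banach and compactness argument. It relies on the theory developed in [S2] and [S3].

Jin and Cui [JC] studied the related Lipschitz Busemann functions on class A $2$-tori. I know of no other proof of Suhr's theorem, and of no earlier extension to all of class A.

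### What is new

The new ingredient is Lemma 2, a Taylor expansion along a single geodesic. It shows that a long, nearly null piece of a geodesic can be replaced by a much longer curve with almost the same endpoints. Inside $\mathfrak T_\varepsilon$, repairing the endpoints costs only $O(1/\varepsilon)$ in length (Lemma 5). Hence a maximizer has no such piece.

This argument needs neither the family of loops nor the stable time separation. The extension to class A and the bound $e^{C/\varepsilon}$ come with it. In §5 we also extend to class A the other principal result of [S4], on timelike ergodic measures.

Lemmas 4 and 5 are in substance due to Suhr [S2]. We reprove them from a single cutting lemma, so that no result of [S1]–[S4] is assumed. Beyond elementary facts, Theorem 1 uses only two textbook results.

* **Borsuk–Ulam.** Every continuous odd map $S^n\to\mathbb R^n$ has a zero.
* **Global hyperbolicity.** The function $d$ is finite and continuous. Distinct points $x\le y$ are joined by a causal geodesic of length $d(x,y)$ (Avez–Seifert). See [O, Chapter 14].

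## 2. A logarithmic gain near every causal geodesic

This section uses only the compactness of $M$. Pushing a null geodesic along a timelike field is a classical device; compare [HE, §6.4]. The point here is a choice of push that works uniformly on arbitrarily long segments.

**Lemma 2.** *There is $a\in(0,1]$ with the following property. Let $\gamma:[0,T]\to\overline M$ be an affinely parametrized causal geodesic with $|\dot\gamma|=1$ at one of its endpoints. Then there is a timelike curve $\sigma:[0,T]\to\overline M$ with*
$$\operatorname{dist}(\sigma(t),\gamma(t))\le1\ \text{ for all }t,\qquad L(\sigma)\ge a\log(1+T).$$

*Proof.* By reversing the time orientation if necessary, we may assume $|\dot\gamma(0)|=1$. Fix a smooth future timelike vector field $X$ on $M$ with $|X|=1$, and let $\psi_s$ be the flow of its lift. The constants in $O(\cdot)$ below depend only on $X$ and the two metrics.

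Put $u(t)=-g(X,\dot\gamma(t))>0$. By compactness, $u/|\dot\gamma|$ lies between two positive constants. The geodesic equation gives
$$\dot u=-g(\nabla_{\dot\gamma}X,\dot\gamma)=-\tfrac12(\mathcal L_Xg)(\dot\gamma,\dot\gamma)=O(u^2).$$
Hence $\frac{d}{dt}(1/u)=O(1)$, and therefore $1/u=O(1+t)$.

For a small constant $\kappa\in(0,1]$, define
$$f(t)=\frac{\kappa}{1+t},\qquad s(t)=-\frac{f(t)}{u(t)},\qquad\sigma(t)=\psi_{s(t)}(\gamma(t)).$$
The bounds on $1/u$ and its derivative give
$$s=O(\kappa),\qquad f=O(\kappa u),\qquad \dot s=\frac{f}{(1+t)u}-f\,\frac{d}{dt}\frac1u=O(f).$$
For small $\kappa$ we thus have $\operatorname{dist}(\sigma(t),\gamma(t))\le|s(t)|\le1$.

We have $\dot\sigma=d\psi_s(\dot\gamma+\dot sX)$. For $|s|\le1$, the metric $g_s=\psi_s^*g$ equals $g+s\mathcal L_Xg+O(s^2)$. So $g(\dot\sigma,\dot\sigma)$ is the sum of the three terms
$$\begin{aligned}
g_s(\dot\gamma,\dot\gamma)&=g(\dot\gamma,\dot\gamma)-2s\dot u+O(s^2u^2),\\
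2\dot s\,g_s(\dot\gamma,X)&=-2\dot su+O(|\dot s|\,|s|u),\\
\dot s^2g_s(X,X)&=O(\dot s^2).
\end{aligned}$$
Since $su=-f$ and $\dot s=O(f)$, every error term is $O(f^2)$. Moreover $-2(s\dot u+\dot su)=2\dot f$ and $g(\dot\gamma,\dot\gamma)\le0$. Therefore
$$g(\dot\sigma,\dot\sigma)\le2\dot f+O(f^2)=\frac{-2\kappa+O(\kappa^2)}{(1+t)^2}.$$
Also
$$g(\dot\sigma,X)=g_s(\dot\gamma+\dot sX,X)=-u+O(\kappa u).$$

Fix $\kappa$ small enough, independently of $\gamma$ and $T$. Then $g(\dot\sigma,\dot\sigma)\le-\kappa/(1+t)^2$ and $g(\dot\sigma,X)<0$. Thus $\sigma$ is future timelike and $L(\sigma)\ge\sqrt\kappa\,\log(1+T)$. ∎

## 3. Repairing endpoints

We start with three elementary observations.

**Displacement.** Choose $A\ge1$ with $\|\omega(v)\|\le A|v|$ for all $v$. Then $\|y-x\|\le A\operatorname{dist}(x,y)$. The map $\Gamma\to V$ has finite kernel, its image is a lattice, and $M$ is compact. Hence each set $\{y:\|y-x\|\le r\}$ is compact, and the pairs $(x,y)$ with $\|y-x\|\le r$ form a compact set modulo $\Gamma$.

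**Connectors.** By viciousness, the open sets $I^+(p)\cap I^-(p)$ partition $M$. Since $M$ is connected, each point can be joined to each point by a timelike curve. The pairs joined by such a curve of Riemannian length less than $n$ form increasing open sets that cover $M\times M$. So there is $F\ge1$ such that every pair is joined by a timelike curve of Riemannian length less than $F$. We call such a curve a *connector*.

**Splicing.** Let $c_1,\dots,c_m$ be causal curves in $\overline M$, and let $x\in\overline M$. Project the curves to $M$, insert a connector before each, and lift the result starting at $x$. This gives a causal curve $c$ from $x$ with
$$L(c)\ge\sum_iL(c_i),\qquad\Big\|\Delta c-\sum_i\Delta c_i\Big\|\le mAF.\tag{1}$$

The next lemma says that a causal curve can be scaled down, up to a bounded error. Its combinatorial content is the theorem of Stromquist and Woodall [SW], whose short proof we include. The halving step is the Hobby–Rice theorem [HR]. The use of such cuts in periodic geometry goes back to Burago [B].

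**Lemma 3.** *Put $C_1=(b+2)AF$. For every causal curve $c$, every $\theta\in[0,1]$ and every $x\in\overline M$, there is a causal curve $c_\theta$ starting at $x$ with*
$$L(c_\theta)\ge\theta L(c),\qquad\|\Delta c_\theta-\theta\Delta c\|\le C_1.$$

*Proof.* Parametrize $c$ on $[0,1]$. Put $n=b+1$ and
$$\varphi=\Big(\omega(\dot c),\sqrt{-g(\dot c,\dot c)}\Big):[0,1]\to V\times\mathbb R\cong\mathbb R^n.$$
Regard $[0,1]$ as a circle, and ignore finite subsets. Let $W$ be the set of $\theta\in[0,1]$ for which some union $E$ of at most $n$ arcs satisfies $\int_E\varphi=\theta\int_0^1\varphi$.

Clearly $0\in W$. The set $W$ is closed, because the initial points and lengths of the arcs range over a compact set. Taking complements shows that $\theta\in W$ implies $1-\theta\in W$.

Next we show that $\theta\in W$ implies $\theta/2\in W$. Let $E$ realize $\theta$. For $z\in S^n$, cut $[0,1]$ into consecutive intervals $I_0,\dots,I_n$ of lengths $z_0^2,\dots,z_n^2$. The map
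$$z\mapsto\sum_i\operatorname{sign}(z_i)\int_{E\cap I_i}\varphi$$
is continuous and odd, so it has a zero. At this zero, the at most $n+1$ cut points on the circle divide $E$ into at most $2n+1$ arcs. The signs sort these arcs into two groups with equal integrals. One group has at most $n$ arcs, and it realizes $\theta/2$.

Thus $W$ contains all dyadic rationals in $[0,1]$, and so $W=[0,1]$. A set $E$ realizing $\theta$ consists of at most $b+2$ subintervals of $[0,1]$. Splice the corresponding pieces of $c$ and apply (1). ∎

**Lemma 4.** *There are constants $C_2\ge1$ and $R>0$ such that:*

*(a) $d(x,y)\le C_2\|y-x\|$ whenever $\|y-x\|\ge1$;*

*(b) $x\le y$ whenever $B(y-x,R)\subset\mathfrak T$.*

*Proof.* (a) The continuous, $\Gamma$-invariant function $d$ is bounded by some $C_2\ge1$ on the pairs whose difference has norm at most $C_1+1$. For a causal curve $c$ from $x$ to $y$, apply Lemma 3 with $\theta=1/\|y-x\|$. It gives $\theta L(c)\le L(c_\theta)\le C_2$.

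(b) We first show that every compact subset of $\overline M$ lies in the past of a single point. Fix $o\in\overline M$ and put
$$S=\{k\in\Gamma:o\ll o+k\},\qquad U=\bigcup_{k\in S}I^-(o+k).$$
The set $S$ is nonempty and closed under addition. For $k,k'\in S$, the set $I^-(o+k+k')$ contains both $I^-(o+k)$ and $I^-(o+k')$. So it suffices to show $U=\overline M$.

Let $p$ lie in the closure of $U$. Take a timelike loop in $M$ through the projections of $o$ and $p$. Its class $k$ satisfies $k\in S$ and $p\ll p+k$. Since $\ll$ is an open relation, $p\ll p'+k$ for some $p'\in U$. Choose $k'\in S$ with $p'\ll o+k'$. Then $p\ll o+k'+k$, so $p\in U$. Thus $U$ is nonempty, open and closed, and $U=\overline M$.

Now choose $w$ with
$$\{q:\|q-o\|\le C_1+1\}\subset I^-(w),$$
and put $R=\|w-o\|+AF$. Suppose $B(y-x,R)\subset\mathfrak T$. Lifting a connector gives $k\in\Gamma$ with $w+k\ll y$ and $\|y-(o+k)\|<R$. Hence $h=(o+k)-x$ lies in $\mathfrak T$.

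By the definition of $\mathfrak T$, there are a causal curve $c$ and $\theta\in[0,1]$ with $\|\theta\Delta c-h\|\le1$. The curve $c_\theta$ starting at $x$ ends at a point $z$ with $\|z-(o+k)\|\le C_1+1$. Therefore $x\le z\ll w+k\ll y$. ∎

**Lemma 5.** *For every $r\ge0$ there is $D\ge R$, independent of $\varepsilon$, with the following property. If $(x,y)\in\Omega(\varepsilon,D/\varepsilon)$ and $c$ is a causal curve with $\|\Delta c-(y-x)\|\le r$, then*
$$L(c)\le d(x,y)+D/\varepsilon.$$

*Proof.* Put $r'=R+C_1+r$ and $D=2C_2r'$. Write $h=y-x$ and
$$\eta=\frac{r'}{\varepsilon\|h\|}\le\frac12.$$
The curve $c_{1-\eta}$ of Lemma 3, started at $x$, ends at a point $z$ with $\|(y-z)-\eta h\|\le C_1+r$. Since $\eta h\in\mathfrak T_\varepsilon$ and $\varepsilon\|\eta h\|=r'$,
$$B(y-z,R)\subset B(\eta h,r')\subset\mathfrak T.$$
Lemma 4(b) gives $z\le y$, so $d(x,y)\ge(1-\eta)L(c)$. By Lemma 4(a),
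$$L(c)\le(1+2\eta)\,d(x,y)\le d(x,y)+2\eta C_2\|h\|=d(x,y)+D/\varepsilon.\qquad∎$$

## 4. Proof of Theorem 1

Take $D$ from Lemma 5 with $r=3AF+2A$. Define $T=T(\varepsilon)\ge1$ and $K=K(\varepsilon)$ by
$$a\log(1+T)=D/\varepsilon+1,\qquad K=\max\{D/\varepsilon,\ 2AT\}.$$

### Step 1. Maximizers are uniformly timelike

Let $(x,y)\in\Omega(\varepsilon,K)$. By Lemma 4(b), $x\le y$. Let $\gamma$ be any maximizing geodesic from $x$ to $y$. Choose its affine parameter so that $|\dot\gamma|$ attains its maximum at $t=0$ and this maximum equals $1$. Let $m\ge0$ be the constant $\sqrt{-g(\dot\gamma,\dot\gamma)}$.

Since $|\dot\gamma|\le1$, the parameter interval has length at least $\operatorname{dist}(x,y)\ge K/A\ge2T$. It therefore contains $[0,T]$ or $[-T,0]$. The corresponding piece of $\gamma$ has Lorentzian length $mT$.

Replace this piece by the curve $\sigma$ of Lemma 2, which changes its displacement by at most $2A$. Splice $\sigma$ with the two remaining pieces of $\gamma$. By (1), the resulting causal curve $c$ satisfies
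$$\|\Delta c-(y-x)\|\le3AF+2A,\qquad L(c)\ge d(x,y)-mT+D/\varepsilon+1.$$
Lemma 5 now forces $mT\ge1$. In particular $x\ll y$, and along all of $\gamma$,
$$|\dot\gamma|\le T\sqrt{-g(\dot\gamma,\dot\gamma)}.\tag{2}$$
This inequality does not depend on the parametrization.

### Step 2. The local estimate

The principle that uniformly timelike maximizers give Lipschitz bounds goes back to Eschenburg [E] and Galloway–Horta [GH]. Here is a direct argument.

By compactness, there is $r_0\in(0,1]$ such that Riemannian normal coordinates exist on every closed ball of radius $2r_0$ in $\overline M$. These charts are uniformly bi-Lipschitz, and in them the coefficients of $g$ are uniformly bounded in $C^1$.

Parametrize the geodesic $\gamma$ of Step 1 by Riemannian arclength. Its parameter interval has length at least $2T\ge2r_0$, and $g(\dot\gamma,\dot\gamma)\le-T^{-2}$ by (2). Let $(x',y')$ be a pair with
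$$\delta=\operatorname{dist}(x,x')+\operatorname{dist}(y,y')\le r_0.$$
In the chart centred at $x$, let $\xi$ be the coordinate vector of $x'$. For $0\le t\le r_0$, replace $\gamma(t)$ by $\gamma(t)+(1-t/r_0)\xi$. Make the analogous change at $y$.

Positions and velocities change by $O(\delta)$. So $g(\dot\gamma,\dot\gamma)$ changes by at most $C_3\delta$, where $C_3$ depends only on the two metrics. If $C_3\delta<T^{-2}$, the new curve from $x'$ to $y'$ is timelike. It is future directed, as one sees by scaling the perturbation continuously to zero. Its length integrand changes by at most $C_3T\delta$, on two intervals of length $r_0\le1$. Hence
$$d(x',y')\ge d(x,y)-2C_3T\delta.$$

If both pairs lie in $\Omega(\varepsilon,K)$, we can exchange their roles. Give $\overline M\times\overline M$ the sum distance. Subdividing paths, we conclude:

> (3) Along a path of length $\ell$ in $\Omega(\varepsilon,K(\varepsilon))$, the function $d$ changes by at most $2C_3T(\varepsilon)\,\ell$.

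### Step 3. The global estimate

Let $(x,y)$ and $(x',y')$ lie in $\Omega(\varepsilon,2K(\varepsilon/3))$, at any distance $\delta$. Put $h=y-x$.

Suppose first that $A\delta\le\varepsilon\|h\|/2$. Along a shortest path between the two pairs, the difference vector $\tilde h$ satisfies $\|\tilde h-h\|\le\varepsilon\|h\|/2$. Hence
$$\tfrac12\|h\|\le\|\tilde h\|\le\tfrac32\|h\|,\qquad B\big(\tilde h,\tfrac\varepsilon3\|\tilde h\|\big)\subset B(h,\varepsilon\|h\|)\subset\mathfrak T.$$
So the path stays in $\Omega(\varepsilon/3,K(\varepsilon/3))$, and (3) gives
$$|d(x,y)-d(x',y')|\le2C_3T(\varepsilon/3)\,\delta.$$

Otherwise $\|h\|<2A\delta/\varepsilon$ and $\|y'-x'\|\le\|h\|+A\delta<3A\delta/\varepsilon$. Lemma 4(a) then gives
$$|d(x,y)-d(x',y')|\le\max\{d(x,y),d(x',y')\}\le3AC_2\,\delta/\varepsilon.$$

For a suitable $C$ independent of $\varepsilon$, each of the numbers
$$T(\varepsilon),\quad K(\varepsilon),\quad 2K(\varepsilon/3),\quad 2C_3T(\varepsilon/3),\quad 3AC_2/\varepsilon$$
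is at most $e^{C/\varepsilon}$. So Step 1 proves (i) and Step 3 proves (ii). ∎

## 5. A consequence: timelike ergodic measures

Let $\Phi$ be the geodesic flow of $g$, reparametrized by Riemannian arclength, on the compact set of future causal vectors $v\in TM$ with $|v|=1$. For a finite $\Phi$-invariant measure $\mu$, put
$$\rho(\mu)=\int\omega(v)\,d\mu,\qquad\mathfrak L(\mu)=\int\sqrt{-g(v,v)}\,d\mu.$$
The measure $\mu$ is **maximal** if it maximizes $\mathfrak L$ among finite invariant measures with the same rotation class $\rho$.

For class A, Suhr [S3] found $b$ maximal ergodic measures, and at least one maximal ergodic measure supported away from the light cones. For class A₁, the following statement is [S4, Proposition 3.7].

**Corollary 6.** *Every class A spacetime has $b$ maximal ergodic measures whose rotation classes form a basis of $V$ and whose supports have positive distance from the light cones.*

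*Proof.* **The cone $\mathfrak T$ has interior.** We use the notation of the proof of Lemma 4(b). For each $k\in\Gamma$ there is $k'\in S$ with $o+k\ll o+k'$, that is, $k'-k\in S$. So $S$ spans $V$. Choose $b$ timelike loops at the projection of $o$ with linearly independent classes $k_i\in V$. Given $\lambda_i>0$, traverse the $i$-th loop $\lfloor n\lambda_i\rfloor$ times and let $n\to\infty$. This shows $\sum\lambda_ik_i\in\mathfrak T$.

It therefore suffices to write each nonzero interior point $h$ of $\mathfrak T$ as a linear combination of rotation classes of maximal ergodic measures with timelike support. Such supports are compact, so they have positive distance from the light cones.

**A timelike measure with class $h$.** Choose $y_n$ with $y_n-o=nh+O(1)$. For some fixed $\varepsilon$ and all large $n$, we have $(o,y_n)\in\Omega(\varepsilon,N)$. Take a maximizing geodesic from $o$ to $y_n$, parametrized by Riemannian arclength. Let $\mu_n$ be $1/n$ times the image of Lebesgue measure under its tangent curve, projected to $TM$.

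By Theorem 1(i), $\mu_n$ is supported in $\{\sqrt{-g(v,v)}\ge1/N\}$. Its mass is at most $Nd(o,y_n)/n$, which is bounded by Lemma 4(a). Flowing for time $t$ changes $\mu_n$ by at most $2|t|/n$ in total variation. So along a subsequence $\mu_n$ converges weakly to an invariant measure $\mu$ supported in the same set, with
$$\rho(\mu)=h,\qquad\mathfrak L(\mu)=\lim d(o,y_n)/n.$$

**The measure $\mu$ is maximal.** Let $\nu$ be invariant, with mass $|\nu|$ and $\rho(\nu)=h$. Let $c_v$ be a lift of the geodesic segment with initial direction $v$ and Riemannian length $n|\nu|$. By invariance, $n(h,\mathfrak L(\nu))$ is the mean of $(\Delta c_v,L(c_v))$ with respect to $\nu/|\nu|$. By Carathéodory's theorem, it is a convex combination of at most $b+2$ of these vectors.

Scale each of the corresponding segments by its coefficient, using Lemma 3, and splice the results. We obtain a causal curve with displacement $nh+O(1)$ and length at least $n\mathfrak L(\nu)$. Lemma 5 gives $n\mathfrak L(\nu)\le d(o,y_n)+O(1)$. Hence $\mathfrak L(\nu)\le\mathfrak L(\mu)$.

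**Ergodic components.** In finite dimensions, the mean of a bounded random vector lies in the convex hull of its values. Applied to the ergodic decomposition of $\mu$, this gives finitely many ergodic probability measures $\nu_i$ supported in $\operatorname{supp}\mu$, and numbers $\lambda_i>0$, with
$$(h,\mathfrak L(\mu))=\sum_i\lambda_i\big(\rho(\nu_i),\mathfrak L(\nu_i)\big).$$
Each $\nu_i$ is maximal. Otherwise, replacing it in $\sum\lambda_i\nu_i$ by a measure with the same $\rho$ and larger $\mathfrak L$ would contradict the maximality of $\mu$. ∎
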